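\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Simple $\Gamma$-Conformal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary group $\Gamma$ we classify the finite semisimple
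$\Gamma$-conformal algebras, and we describe the finitely generated simple
ones that have a nontrivial finite module. For $\Gamma=\ZZ$ we classify the
finitely generated simple algebras in which $m$ consecutive translates of
the generators generate a Lie algebra of dimension $o(m^3)$. They are the
current algebras and four classical series, built from $\fsl_\infty$,
$\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$. The bound is optimal:
there are uncountably many further simple algebras of cubic growth.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Consider a family of fields whose operator product expansions have only
simple poles, located along the orbit of a group $\Gamma$:
\begin{equation}
 a(z)b(w)\sim\sum_{\alpha\in\Gamma}\frac{(a_{(\alpha)}b)(w)}{z-\alpha w}.
\end{equation}
Golenishcheva-Kutuzova and Kac \cite{GK} axiomatized the products
$a_{(\alpha)}b$ under the name of a $\Gamma$-conformal algebra. Their main
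theorem \cite[Theorem 3.1]{GK} identifies such an algebra with an
\emph{admissible pair}, that is, a Lie algebra $\fg$ with an action
$\gamma\mapsto T_\gamma$ of $\Gamma$ by automorphisms such that, for
$a,b\in\fg$,
\begin{equation}\label{eq:local}
 [T_\gamma a,b]=0\quad\text{for all but finitely many }\gamma\in\Gamma .
\end{equation}
This leaves open which pairs exist. In the present paper we determine the
simple ones under natural finiteness conditions.

Finite simple Lie conformal algebras of the ordinary kind were classified in
\cite{DK}, and finite simple Lie pseudoalgebras over the enveloping algebra
of a finite-dimensional Lie algebra in \cite{BDK}. The work closest to ours
is that of Gubarev and Kolesnikov \cite{GuK}. They classified the finite
simple and semisimple $\Gamma$-conformal algebras for \emph{torsion-free}
$\Gamma$, and the connection with finitary Lie algebras appears there. The
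sin algebra and its relatives, which are the principal examples of
\cite{GK}, come from infinite $\Gamma$-conformal algebras and are not covered
by that classification. For ordinary \emph{associative} conformal algebras,
the simple ones of linear growth were determined in \cite{R,Ko}.

We first remove the restriction on the group. For every $\Gamma$, a finite
simple $\Gamma$-conformal algebra is induced from a finite subgroup acting on
a finite-dimensional simple Lie algebra (Theorem~\ref{th:finite}). We then
allow infinite algebras. A finitely generated simple algebra with a
nontrivial finite module is either finite or induced from $\fsl_\infty$,
$\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$ (Theorem~\ref{th:module}).

Our main result concerns $\Gamma=\ZZ$ and assumes no module. Let $V$ be a
finite-dimensional generating space and put
\begin{equation}\label{eq:d}
 d(m)=\dim\,\bigl(\text{the Lie algebra generated by }TV,T^2V,\dots,T^mV\bigr).
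\end{equation}
If $T$ acts on fields by $a(z)\mapsto qa(qz)$, this is the number of
independent fields obtained from $a(qz),\dots,a(q^mz)$, $a\in V$, by
repeatedly taking the residue of the OPE at $z=w$. We prove that a simple
algebra satisfies $d(m)=o(m^3)$ if and only if it has a nontrivial finite
module, and we list all such algebras (Theorem~\ref{th:main}). For them
$d(m)$ has order $m$ or $m^2$. The list ceases to be complete at order $m^3$
(Example~\ref{ex:sturm}).

The difficulty is to produce a module from the growth condition. In
\S\ref{sec:small} we construct representations in which distant translates
of $V$ have zero product. In \S\ref{sec:env} we show that the resulting
associative algebra grows no faster than $\fg$, and we apply the theorems of
Bergman and of Small, Stafford and Warfield. The use of the latter theorem
for conformal algebras goes back to Retakh \cite{R}. All vector spaces are
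over $\CC$.

\section{Admissible pairs and finite $\Gamma$-conformal algebras}

Let $R$ be a $\Gamma$-conformal algebra and $\fg$ the Lie algebra of its
admissible pair, so that $a_{(\gamma)}b=[T_\gamma a,b]$. The ideals of $R$
are the $\Gamma$-invariant ideals of $\fg$. We call $R$ \emph{simple} if it
is non-abelian and has no ideals other than $0$ and $R$, and
\emph{semisimple} if it has no nonzero abelian ideal. It is \emph{finitely
generated} if $\fg$ is generated by the translates $T_\gamma V$ of a
finite-dimensional subspace $V$.

By \cite[Theorem 4.1]{GK}, an $R$-module is a $\Gamma$-equivariant
$\fg$-module $M$ such that, for $a\in\fg$ and $v\in M$, one has
$(T_\gamma a)v=0$ for almost all $\gamma$. It is \emph{nontrivial} if
$\fg M\ne0$. An algebra or a module is \emph{finite} if it is finitely
generated over $\CC[\Gamma]$.

\begin{definition}
Let $K\subset\Gamma$ be a subgroup, acting on a Lie algebra $\fs$ so that
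\eqref{eq:local} holds for $K$. The \emph{current algebra} $\Cur_K^\Gamma\fs$
is
\[
 \CC[\Gamma]\otimes_{\CC[K]}\fs=\bigoplus_{\gamma\in\Gamma/K}T_\gamma\fs ,
\]
regarded as a direct sum of Lie algebras.
\end{definition}

If $\fs$ is a simple Lie algebra, then $\Cur_K^\Gamma\fs$ is simple.
Conversely, if $\fg$ is a direct sum of simple ideals permuted transitively
by $\Gamma$, then $R=\Cur_K^\Gamma\fs$, where $\fs$ is one of these ideals
and $K$ is its stabilizer. Thus $K$, $\fs$ and the action are determined by
$R$ up to conjugation in $\Gamma$ and isomorphism. If $\dim\fs<\infty$, then
\eqref{eq:local} holds exactly when $K$ is finite.

\begin{theorem}\label{th:finite}
Let $\Gamma$ be any group. The finite semisimple $\Gamma$-conformal algebras
are the finite direct sums of algebras $\Cur_K^\Gamma\fs$, with $K$ a finite
subgroup and $\fs$ a finite-dimensional simple Lie algebra. The simple ones
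are those with one summand.
\end{theorem}

\begin{proof}
Let $\fg=\sum_\gamma T_\gamma V$ with $\dim V<\infty$. By \eqref{eq:local},
$[a,\fg]$ is finite-dimensional for every $a\in\fg$. Hence the centralizer of
$a$ has a finite complementary basis $x_1,\dots,x_n$. By the
Poincar\'e--Birkhoff--Witt theorem, the ideal of $\fg$ generated by $a$ is
spanned by the elements $(\ad x_1)^{k_1}\cdots(\ad x_n)^{k_n}a$. These lie in
the finite-dimensional space $\CC a+\sum_i[x_i,\fg]$. (This is the Lie
algebra form of Dietzmann's lemma on groups.) So $V$ lies in a
finite-dimensional ideal $I$ of $\fg$.

The radical of $I$ is stable under derivations, so it is an ideal of $\fg$.
If it is nonzero, it contains an abelian minimal ideal $\mathfrak a$ of
$\fg$. Distinct minimal ideals commute, so $\sum_\gamma T_\gamma\mathfrak a$
is an abelian ideal of $R$. Therefore, when $R$ is semisimple, so is $I$.
The simple ideals of $I$ are then ideals of $\fg$, and $\fg$ is the direct
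sum of their translates. Group these into $\Gamma$-orbits. The converse is
clear.
\end{proof}

The next lemma will be applied to infinite algebras. From now on
``semisimple subalgebra'' means a finite-dimensional one.

\begin{lemma}\label{lem:ss}
Let $R$ be simple and finitely generated, and let $\fg$ be locally finite.
Then $\fg$ is spanned by semisimple subalgebras.
\end{lemma}

\begin{proof}
Their span is $\Gamma$-invariant. It is also an ideal: if $S$ is semisimple
and $x\in\fg$, then $S$ and $x$ lie in a finite-dimensional subalgebra, and
we may differentiate the family $e^{t\ad x}S$. It suffices to show that the
span is nonzero. If it is zero, then $\fg$ is locally solvable by Levi's
theorem. Since $\fg=[\fg,\fg]$, it is then locally nilpotent.

Take $b$ with $[\fg,b]\ne0$. Let $c_1,\dots,c_k$ span
$\sum_\gamma[T_\gamma V,b]$, and let $J$ be the ideal of $\fg$ that they
generate. The elements $x$ with $[x,b]\in J$ form a subalgebra containing all
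$T_\gamma V$, so $[\fg,b]\subset J$. Consequently
\[
 c_i\in[\fg,b]=[[\fg,\fg],b]\subset[\fg,J].
\]
These relations involve finitely many elements. So there is a nilpotent
subalgebra $L$ in which the $c_i$ generate an ideal $I$ with $I=[L,I]$. Hence
$I=0$ and $J=0$, a contradiction.
\end{proof}

\section{Simple $\Gamma$-conformal algebras with a finite module}

A simple Lie algebra $\fs$ of rank $\rho\ge9$ is classical. We call its
defining module and the dual one \emph{standard}. We shall use the following
well-known consequences of Weyl's dimension formula. If $E$ is standard and
$E'$ is irreducible, nontrivial and not standard, then
\begin{equation}\label{eq:dims}
 \rho<\dim E\le3\sqrt{\dim\fs},\qquad \dim E'\ge\rho^2/2 .
\end{equation}

Let $Y$ be a space of countably infinite dimension with a nondegenerate form
$(y,z)=\pm(z,y)$. Define the operator $y\wedge z$ by
$x\mapsto(z,x)y\mp(y,x)z$. These operators span the simple Lie algebra
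$\mathfrak{so}(Y)$ in the symmetric case and $\mathfrak{sp}(Y)$ in the skew
case. If the form is symmetric and $Y=X\oplus X'$ with $X,X'$ isotropic, we
also have the simple Lie algebra
\[
 \fsl(X,X')=\Bigl\{\sum x_i\wedge x_i' : x_i\in X,\ x_i'\in X',\
 \sum(x_i,x_i')=0\Bigr\}.
\]
We write $\fs(Y)$ for any of the three. In the last case it is understood
that subspaces of $Y$ are sums of their intersections with $X$ and $X'$, and
that isometries preserve or interchange $X$ and $X'$. For a subspace $U$ put
$\fs(U)=\fs(Y)\cap(U\wedge U)$.

A \emph{hyperbolic plane} is the span of isotropic vectors $e,f$ with
$(e,f)=1$. The space $Y$ is an orthogonal sum of hyperbolic planes
$H_1,H_2,\dots$. We put $Y_n=H_1+\dots+H_n$ and $\fs_n=\fs(Y_n)$.

\begin{lemma}\label{lem:classical}
{\rm(a)} If $U\cap U'$ contains a hyperbolic plane, then $\fs(U)$ and
$\fs(U')$ generate $\fs(U+U')$.

{\rm(b)} Every automorphism of $\fs(Y)$ is conjugation by an isometry of $Y$.
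\end{lemma}

\begin{proof}
(a) Let $e,f$ span the plane, and let $y\in U$, $z\in U'$ be orthogonal to
it. For $\fsl$ take $e,y\in X$ and $f,z\in X'$. Then
\[
 [y\wedge f,e\wedge z]=\pm\bigl(y\wedge z-(y,z)\,e\wedge f\bigr).
\]
These elements, those obtained by exchanging $U$ and $U'$, and the spaces
$\fs(U)$, $\fs(U')$ together span $\fs(U+U')$.

(b) Let $Z$ be an irreducible summand of $Y$, twisted by the automorphism.
By (a), $\fs_n$ is generated by at most $n$ conjugates of $\fs_5$ under inner
automorphisms. Hence $\dim\fs_nZ\le n\dim\fs_5Z$. By \eqref{eq:dims}, for
large $n$ the module $\fs_nZ$ is a sum of standard modules. A standard
$\fs_{n+1}$-module restricts to a standard $\fs_n$-module plus a trivial one.
So an irreducible submodule of $\fs_nZ$ generates a standard
$\fs_{n+1}$-module. Passing to the union, we see that $Z$ is isomorphic to an
irreducible summand of $Y$. Thus the twist of $Y$ is isomorphic to $Y$, and
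the automorphism is conjugation by some $u\in GL(Y)$. Invariant forms on $Y$
of the given symmetry are proportional, so a multiple of $u$ is an isometry.
\end{proof}

We need the theorem of Baranov and Strade \cite[Theorem 1.3]{BS} (see also
\cite[\S2]{DP}) in the following form. \emph{A perfect Lie algebra of
finite-rank operators that acts irreducibly on an infinite-dimensional space
is simple, of finitary special linear, orthogonal or symplectic type.} If its
dimension is countable, it is therefore one of the algebras $\fs(Y)$.

\begin{theorem}\label{th:module}
Let $\Gamma$ be any group, and let $R$ be a finitely generated simple
$\Gamma$-conformal algebra with a nontrivial finite module. Then
$R\simeq\Cur_K^\Gamma\fs$, where one of the following holds.
\begin{itemize}
\item[\rm(a)] $K$ is finite and $\fs$ is a finite-dimensional simple Lie
algebra.
\item[\rm(b)] $\fs=\fs(Y)$, and each $\gamma\in K$ acts by conjugation by an
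isometry $u_\gamma$. The space $Y$ is spanned by the $u_\gamma$-translates of
finitely many vectors, and for $y,z\in Y$ one has
\begin{equation}\label{eq:localform}
 (u_\gamma y,z)=0\quad\text{for almost all }\gamma\in K .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ be the module. It is faithful, since $R$ is simple. Every $a\in\fg$
has finite rank on $M$, because $aT_\gamma v=T_\gamma((T_\gamma^{-1}a)v)$
vanishes for almost all $\gamma$. Hence $\fg$ is locally finite, and by
Lemma~\ref{lem:ss} it has a nonzero semisimple subalgebra $S$. Choose
$v\in M$ generating a nontrivial irreducible $S$-module, and let $Z$ be an
irreducible quotient of $U(\fg)v$. Then $\fg Z\neq0$. The perfect algebra
$\fg/\Ann Z$ is finite-dimensional semisimple if $\dim Z<\infty$, and
otherwise is given by the Baranov--Strade theorem. Fix a maximal ideal
$P\supset\Ann Z$ of $\fg$, and let $K$ be its stabilizer.

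Any finitely many pairwise non-isomorphic irreducible subquotients of $M$
occur as factors of a single finite chain of submodules, by Schreier's
refinement theorem. So an operator $a\in\fg$, having finite rank, acts
nontrivially on only finitely many isomorphism classes of them. The
subquotient $T_\gamma Z$ has annihilator $T_\gamma\Ann Z$, which lies in only
finitely many maximal ideals. It follows that $a$ lies in all but finitely
many of the distinct ideals $T_\gamma P$. Since $R$ is simple, we get an
embedding
\[
 \fg\hookrightarrow\bigoplus_{\gamma\in\Gamma/K}\fg/T_\gamma P .
\]
The summands are non-abelian simple and the kernels are distinct, so $\fg$
maps onto each finite subsum. Take $a\ne0$ in $\fg$. We can choose $b\in\fg$
that vanishes in all but one of the summands where $a$ is nonzero, and such
that $[a,b]\ne0$. Then $[a,b]$ lies in a single summand. Hence $\fg$ contains
that summand, and so contains all of them. Thus $R\simeq\Cur_K^\Gamma\fs$
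with $\fs=\fg/P$. If $\dim\fs<\infty$, we are in case (a).

Let $\dim\fs=\infty$. Splitting the generators of $R$ into components and
translating, we find a finite-dimensional $V\subset\fs$ whose $K$-translates
generate $\fs$. The finite set $\{\gamma\in K:[T_\gamma V,V]\ne0\}$ generates
a countable subgroup $K_0$. The $K_0$-translates of $V$ commute with all
other translates, so they generate an ideal, which must be $\fs$. Thus $\fs$
has countable dimension, and $\fs=\fs(Y)$. Lemma~\ref{lem:classical}(b)
provides the $u_\gamma$, and $Y=\fs Y=\sum_{\gamma\in K}u_\gamma VY$ with
$\dim VY<\infty$.

Finally, fix $n\ge5$. For almost all $\gamma\in K$ the algebra
$S'=T_\gamma\fs_n$ commutes with $\fs_n$. It then acts on $Y_n=\fs_nY$ by
$\fs_n$-endomorphisms. These commute with one another, since $Y_n$ is
multiplicity free. As $S'$ is perfect, $S'Y_n=0$. Therefore
$(u_\gamma Y_n,Y_n)=(S'Y,Y_n)=0$, which proves \eqref{eq:localform}.
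\end{proof}

\begin{example}
Finite generation cannot be dropped. Let $\Gamma$ be the group of maps
$x\mapsto2^ax+b$ with $a\in\ZZ$, $b\in\ZZ[\frac12]$. It acts freely on the
orbit $O\subset\mathbb R$ of an irrational number. Let $\fg$ be the Lie
algebra of McLain type spanned by the matrix units $E_{xy}$ with $x<y$ in
$O$. The pair is admissible, and $\CC[O]$ is a faithful module of rank one.
A nonzero ideal of $\fg$ contains some $E_{xy}$, and with it all $E_{x'y'}$
with $x'<x<y<y'$. Since $\Gamma$ moves $[x,y]$ into any given open interval,
the $\Gamma$-conformal algebra is simple. But $\fg$ is locally nilpotent.
\end{example}

\section{Growth of simple $\ZZ$-conformal algebras}

Let $\Gamma=\ZZ$, with generator $T$, and let $V$ be a finite-dimensional
generating space of $R$. Put $V_i=T^iV$. For an interval $I\subset\ZZ$, let
$L(I)$ be the Lie algebra generated by the $V_i$, $i\in I$. We write
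\[
 L_{i,n}=L([i-n,i+n]),\qquad L_n=L_{0,n},\qquad d(m)=\dim L([1,m])\le\infty .
\]
Another generating space lies in some $L_c$, so its growth function is at
most $d(m+2c)$. Hence the conditions on $d$ used below do not depend on $V$.

Let $\Lambda=\CC[t,t^{-1}]$, and let $P$ be an $N\times N$ matrix over
$\Lambda$ with $N\ge1$ and $\det P\ne0$. Put $P^\dagger(t)=P(t^{-1})^\top$.
The formula
\[
 (f,g)_P=\text{the constant term of }f(t^{-1})^\top P(t)g(t),
 \qquad f,g\in\Lambda^N,
\]
defines a nondegenerate $t$-invariant pairing.

\begin{definition}\label{def:classical}
A \emph{classical} $\ZZ$-conformal algebra is an algebra
$\Cur_{k\ZZ}^{\ZZ}\fs$, $k\ge1$, where $T^k$ acts on $\fs$ as conjugation by
$t$ and $\fs$ is one of the following:
\begin{itemize}
\item[$(A)$] $\fsl(X,X')$, where $X$ and $X'$ are two copies of $\Lambda^N$
paired by $(\,,)_P$;
\item[$(A')$] $\fsl(X,X')$, where $P^\dagger(t)=P(t)=-P(-t)$, and $X,X'$ are
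the even and odd parts of $\Lambda^N$;
\item[$(B)$] $\mathfrak{so}(\Lambda^N)$, where $P^\dagger=P$;
\item[$(C)$] $\mathfrak{sp}(\Lambda^N)$, where $P^\dagger=-P$.
\end{itemize}
\end{definition}

The derived algebra of $gc_1(\ZZ)$, the $\ZZ$-conformal algebra behind the
sin algebra, has type $(A)$ with $k=N=P=1$. The derived algebra of
\cite[Example 3.2(b)]{GK} has type $(A')$ with $k=1$ and
$P=\left(\begin{smallmatrix}0&t\\t^{-1}&0\end{smallmatrix}\right)$.

\begin{theorem}\label{th:main}
For a finitely generated simple $\ZZ$-conformal algebra $R$, the following
are equivalent:
\begin{itemize}
\item[\rm(i)] $d(m)=o(m^3)$;
\item[\rm(ii)] $R$ has a nontrivial finite module;
\item[\rm(iii)] $R$ is classical, or $R\simeq\Cur_0^\ZZ\fs$ for a
finite-dimensional simple Lie algebra $\fs$.
\end{itemize}
All algebras in {\rm(iii)} are simple and finitely generated. The function
$d(m)$ has order $m^2$ for the classical ones and order $m$ for the others.
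\end{theorem}

The implication (i)$\Rightarrow$(ii) is proved in \S\ref{sec:small} and
\S\ref{sec:env}. We prove the rest now.

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(i)}]
Apply Theorem~\ref{th:module}. Case (a) gives $\Cur_0^\ZZ\fs$. In case (b)
the group $K$ is infinite, so $K=k\ZZ$, and $Y$ is a finitely generated
$\Lambda$-module with $t=u_k$. By \eqref{eq:localform}, an eigenvector of $t$
would be orthogonal to $Y$. So $Y$ is torsion-free, hence free. For a basis
$y_1,\dots,y_N$, the form is $(\,,)_P$ with
$P_{ab}=\sum_j(y_a,t^jy_b)t^{-j}$, and nondegeneracy means $\det P\neq0$.
This gives $(B)$ and $(C)$.

For $\fs=\fsl(X,X')$ there are two cases. If $t$ preserves $X$ and $X'$, the
same argument applied to their pairing gives $(A)$. If $t$ interchanges them,
take a basis of $X$ over $\CC[t^2,t^{-2}]$. It is a $\Lambda$-basis of $Y$,
and $X$ is isotropic exactly when $P$ is odd. This gives $(A')$.

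For $\Cur_0^\ZZ\fs$ and $V=\fs$ we have $d(m)=m\dim\fs$. For a classical
algebra, choose a finite-dimensional $U\subset Y$ containing a
$\Lambda$-basis, a hyperbolic plane $H$, and $tH$. By
Lemma~\ref{lem:classical}(a), the algebras $\fs(t^iU)$, $0\le i<j$, generate
$\fs(U+\dots+t^{j-1}U)$, whose dimension has order $j^2$. So $V=\fs(U)$
generates $R$, and $d(m)$ has order $m^2$.
\end{proof}

The following example shows that $o(m^3)$ cannot be replaced by $O(m^3)$. It
is modelled on Nekrashevych's simple associative algebras of quadratic growth
\cite{N}.

\begin{example}\label{ex:sturm}
Let $\Omega\subset\{0,1\}^\ZZ$ be a Sturmian subshift. It is minimal, has no
isolated points, and has exactly $m+1$ words of length $m$. The algebra $F$
of locally constant functions on $\Omega$ is generated by the coordinates
$\omega_i$. Let $\fg=F\otimes\fsl_\infty$, where $\fsl_\infty$ consists of
the traceless $\ZZ\times\ZZ$ matrices with finitely many nonzero entries. Let
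$T$ act by $\omega_i\mapsto\omega_{i+1}$ and $E_{ij}\mapsto E_{i+1,j+1}$.
This pair is admissible. Take $V=(\CC+\CC\omega_0)\otimes\fsl_3$, with
$\fsl_3$ placed at the indices $0,1,2$. Then
\[
 L([1,m])=\CC[\omega_1,\dots,\omega_m]\otimes\fsl_{m+2},\qquad
 d(m)=(m+1)^2(m+3),
\]
and $V$ generates $R$.

The ideals of $\fg$ have the form $I\otimes\fsl_\infty$, with $I$ an ideal of
$F$. They correspond to the open subsets of $\Omega$. So $R$ is simple, by
minimality. The Lie algebra $\fg$ has no minimal ideals, so $R$ is not in the
list (iii). The dynamical system $\Omega$ is recovered from the action of $T$
on the ideals of $\fg$. There are uncountably many Sturmian subshifts, and
each is conjugate to only countably many subshifts. We thus obtain
uncountably many non-isomorphic examples.
\end{example}

\begin{remark}
Outside the list (iii), the theorem gives $d(m)\ge cm^3$, with some $c>0$,
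for infinitely many $m$; we do not claim this for all $m$. One can also
measure growth by the $\CC[T,T^{-1}]$-rank of the span of the commutators of
length at most $n$. In that sense $\Cur_0^\ZZ\fs$ has linear growth whenever
the Lie algebra $\fs$ does. A classification for that notion would have to
include all simple Lie algebras of linear growth, and it is not obtained
here.
\end{remark}

\section{Components and small modules}\label{sec:small}

In this section and the next, $R$ is simple and finitely generated, and
$d(m)=o(m^3)$. In particular $\fg$ is locally finite. By Lemma~\ref{lem:ss}
we may take
\[
 V=S^1+\dots+S^\lambda,\qquad S^1,\dots,S^\lambda\text{ semisimple}.
\]
Then every $L(I)$ is perfect. So its finite-dimensional irreducible modules
are tensor products of irreducible modules over its simple quotients. Fix
$r\ge1$ such that $[V_i,V_j]=0$ for $|i-j|>r$.

\begin{definition}
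A \emph{component} of $L(I)$ is a simple quotient $\pi:L(I)\to\fs$. Its
\emph{support} is the set $\{i\in I:\pi(V_i)\ne0\}$. Its \emph{length} is the
difference between the largest and the smallest element of the support.
\end{definition}

Consecutive elements of the support differ by at most $r$, since $\fs$ is not
a sum of two nonzero commuting ideals. So we can go through the support in
steps greater than $r$ and at most $2r$. For a component of length $\ell$,
this gives at least $\ell/2r$ pairwise commuting nonzero semisimple
subalgebras of $\fs$. Hence
\begin{equation}\label{eq:rank}
 \operatorname{rank}\fs\ge\ell/2r,\qquad\dim\fs\ge(\ell/2r)^2 .
\end{equation}

\begin{proposition}\label{prop:long}
Either $R$ has a nontrivial finite module, or for all large $n$ every
component of $L_n$ whose support contains $0$ has length at least $n/2$.
\end{proposition}

\begin{proof}
Suppose that for infinitely many $n$ there is a component $\pi$ of $L_n$
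whose support contains $0$ and whose length $\ell$ is less than $n/2$. Let
$i$ be the least element of the support. For $0\le j\le\ell$, the interval
$[i-j,i-j+2\ell]$ contains the support and lies in $[-n,n]$. Restricting
$\pi$ to these intervals and translating, we get $\ell+1$ components of
$L([0,2\ell])$. They have different supports, so they are distinct. By
\eqref{eq:rank},
\[
 d(2\ell+1)\ge(\ell+1)(\ell/2r)^2 .
\]
Hence $\ell\le\ell_0$, where $\ell_0$ does not depend on $n$.

Let $Q$ be the quotient of $\fg$ by the ideal generated by all $V_j$ with
$|j|>\ell_0$. If $V_0$ lay in this ideal, then for all large $n$ it would lie
in the ideal of $L_n$ generated by the $V_j$ with $\ell_0<|j|\le n$. This
contradicts $\pi(V_0)\neq0$. So $Q$ is nonzero and perfect. It is
finite-dimensional, being a quotient of $L_{\ell_0}$. For $a\in\fg$, almost
all $T^ja$ vanish in $Q$. Thus
\[
 a\cdot(T^j\otimes x)=T^j\otimes[T^{-j}a,x]
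\]
makes $\CC[T,T^{-1}]\otimes Q$ a nontrivial finite $R$-module.
\end{proof}

From now on we assume the second alternative. Put $\kappa=1/4r$, and choose
$n_0$ with $\kappa n_0\ge9$ such that the alternative holds for $n\ge n_0$.
We call a component of $L_{i,2n}$ \emph{inner} if its support meets
$[i-n,i+n]$.

\begin{lemma}\label{lem:inner}
Let $n\ge n_0$.

{\rm(a)} If $I\supset[i-n,i+n]$, then every component of $L(I)$ whose support
contains $i$ has rank at least $\kappa n$.

{\rm(b)} On an irreducible $L_{i,2n}$-module of dimension less than
$\kappa^2n^2/2$, at most one inner component acts nontrivially, and its
tensor factor is standard.
\end{lemma}

\begin{proof}
Let $\pi:L(I)\to\fs$ be as in (a). The space $\pi(V_i)$ contains a nonzero
semisimple subalgebra. So it has nonzero image in some simple quotient of
$\pi(L_{i,n})$. This quotient is a component of $L_{i,n}$ of length at least
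$n/2$, and it embeds in $\fs$ by Levi's theorem. Now use \eqref{eq:rank}.

By (a), inner components have rank at least $\kappa n$. So (b) follows from
\eqref{eq:dims}.
\end{proof}

Put $\varepsilon=\kappa^2/64$, and choose $n_1\ge n_0$ such that
\begin{equation}\label{eq:n1}
 3\sqrt{d(4n+1)}<\varepsilon n^2/4\qquad(n\ge n_1).
\end{equation}

\begin{definition}
A finite-dimensional module is \emph{small at} $(i,n)$ if all its composition
factors over $L_{i,n}$ have dimension less than $\varepsilon n^2$. A
finite-dimensional $L_N$-module is \emph{small} if it is small at every
$(i,n)$ with $n\ge n_1$ and $|i|+n\le N$.
\end{definition}

\begin{proposition}\label{prop:small}
{\rm(a)} For every $N\ge n_1$ there is a small $L_N$-module $W$ with
$V_0W\ne0$.

{\rm(b)} There is a constant $D_0>r$ with the following property. If
$D=|i-j|\ge D_0$ and $N\ge|i|+2D$, then $V_iV_jW=0$ for every small
$L_N$-module $W$.
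\end{proposition}

\begin{proof}
(a) We first show that, for $n\ge n_1$, a module that is small at $(i,2n)$ is
small at $(i,n)$. Indeed, Lemma~\ref{lem:inner}(b) applies to its composition
factors over $L_{i,2n}$, and $L_{i,n}$ vanishes in the components that are
not inner. So a composition factor over $L_{i,n}$ is trivial, or is a
subquotient of a standard module of a component of $L_{i,2n}$. By
\eqref{eq:dims} and \eqref{eq:n1}, its dimension is less than
$\varepsilon n^2$.

Since $V_0$ contains a nonzero semisimple subalgebra, $L_{2N}$ has a
component whose support contains $0$. Let $W$ be a standard module of this
component. Then $V_0W\neq0$, and $\dim W<\varepsilon N^2/4$ by \eqref{eq:n1}.
Given $(i,n)$ with $n\ge n_1$ and $|i|+n\le N$, choose $k\ge0$ with
$N/2<2^kn\le N$. Then $W$ is small at $(i,2^kn)$. Halving $k$ times, we see
that it is small at $(i,n)$.

(b) Put $n=\lfloor D/3\rfloor$. If $D_0$ is large, then $n\ge n_1$,
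$n\ge D/4$ and $D-2n>r$. So $L_{i,n}$ and $L_{j,n}$ are commuting subalgebras
of $L_{i,2D}$. Suppose that $SS'W\ne0$ for some $S=T^iS^a$ and $S'=T^jS^b$.
Over the semisimple algebra $S\oplus S'$, the module $W$ is isomorphic to the
direct sum of its composition factors over $L_{i,n}\times L_{j,n}$. So one of
these factors has the form $Z\otimes Z'$ with $SZ\neq0$ and $S'Z'\ne0$. By
Lemma~\ref{lem:inner}(a) and \eqref{eq:dims},
\[
 \dim Z\otimes Z'\ge\kappa^2n^2\ge\kappa^2D^2/16=\varepsilon(2D)^2 .
\]
But $Z\otimes Z'$ is a subquotient of a composition factor over $L_{i,2D}$.
This contradicts smallness at $(i,2D)$.
\end{proof}

\section{The associative envelope}\label{sec:env}

Write $U_+$ for the augmentation ideal of an enveloping algebra, and $*$ for
its anti-automorphism with $x^*=-x$ on the Lie algebra. For $N\ge n_1$, let
$J_N\subset U_+(L_N)$ be the common annihilator of all small $L_N$-modules.
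Smallness is preserved by restriction, by translation and by duality. Hence
\[
 J_N\subset J_{N+1},\qquad T^{\pm1}J_N\subset J_{N+1},\qquad J_N^*=J_N .
\]
So $J=\bigcup J_N$ is an ideal of $U_+(\fg)$, and $A=U_+(\fg)/J$ inherits $T$
and $*$. By Proposition~\ref{prop:small}(a), $V_0\not\subset J$. Since $R$ is
simple, $\fg$ embeds in $A$. By Proposition~\ref{prop:small}(b),
\begin{equation}\label{eq:zero}
 V_iV_j=0\quad\text{in $A$ for }|i-j|\ge D_0 .
\end{equation}
Since each $S^a$ is perfect, we also have $S^a\subset S^aS^a$. Therefore
$A=\fg A=A^2$. Let $A_n$ be the subalgebra of $A$ generated by $L_n$.

\begin{proposition}\label{prop:growth}
For $n\ge n_1$ one has $\dim A_n\le220\,\lambda D_0\,d(4n+1)$.
\end{proposition}

The proof rests on the following lemma. It is a quantitative statement in the
spirit of the plain representations of Baranov and Zalesskii \cite{BZ}.

\begin{lemma}\label{lem:units}
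Let $A'$ be an associative algebra with involution $*$, generated by a
finite-dimensional Lie algebra $L'$ of skew elements. Let $\fh\simeq\fsl_5$
be a subalgebra of $L'$. Assume that
\begin{itemize}
\item[\rm(a)] the map $U_+(\fh)\to A'$ factors through
$\End(\CC^5)\oplus\End((\CC^5)^*)$;
\item[\rm(b)] $L'$ is generated by vectors of nonzero weight with respect to
the diagonal of $\fh$.
\end{itemize}
Then $\dim\fh A'\le110\dim L'$.
\end{lemma}

\begin{proof}
Let $e_{ab}\in A'$, $1\le a,b\le5$, be the images of the matrix units of the
first summand in (a). The involution exchanges the two summands, and the root
vectors of $\fh$ are $E_{ab}=e_{ab}-e_{ab}^*$, $a\ne b$. Put $e_a=e_{aa}$ and
$e_{-a}=e_a^*$. In the unital hull put $e_0=1-\sum_a(e_a+e_{-a})$. Then
\[
 A'=\bigoplus_{-5\le p,q\le5}e_pA'e_q .
\]
The summand $e_pA'e_q$ has weight $\epsilon_p-\epsilon_q$, where
$\epsilon_1,\dots,\epsilon_5$ are the weights of $\CC^5$,
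$\epsilon_{-a}=-\epsilon_a$ and $\epsilon_0=0$. All linear relations among
$\epsilon_1,\dots,\epsilon_5$ are multiples of $\sum\epsilon_a=0$, which has
five terms. So for $p\ne q$ the space of weight $\epsilon_p-\epsilon_q$ is
$e_pA'e_q+e_{-q}A'e_{-p}$.

Let $G=\{z\in A':z-z^*\in L'\}$. For $z\in G$ and $x\in L'$ we have
$[z,x]\in G$, since $[z,x]-[z,x]^*=[z-z^*,x]$. If
$z\in G\cap e_cA'e_q$, where $a,c\in\{1,\dots,5\}$ are distinct and
$q\ne\pm a,\pm c$, it follows that
\begin{equation}\label{eq:move}
 e_{ac}z=[E_{ac},z]\in G .
\end{equation}

We claim that for every word $w$ in vectors of $L'$ of nonzero weight,
\begin{equation}\label{eq:claim}
 e_{ab}\,w\,e_q\in G\qquad(1\le a,b\le5,\ q\ne\pm a).
\end{equation}
For the empty word, this element is $0$, or is $e_{ab}$ with $a\ne b$, and
the claim holds. Assume it for $w$, and let $x\in L'$ have nonzero weight.
Then $xe_q=0$ unless the weight of $x$ is $\epsilon_p-\epsilon_q$ for some
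$p\neq q$. In that case $x\in e_pA'e_q+e_{-q}A'e_{-p}$, and $e_px=xe_q$.
Choose $c\in\{1,\dots,5\}$ different from $|p|$ and $|q|$. The element
$z=e_{cb}we_p$ lies in $G$ by induction, and $xz=0$. Hence
\[
 e_{cb}\,wx\,e_q=zx=[z,x]\in G .
\]
By \eqref{eq:move} we may replace $c$ by $a$. This proves \eqref{eq:claim}.

By (b) and \eqref{eq:claim}, $e_aA'e_q\subset G$ for $q\ne\pm a$. The map
$z\mapsto z-z^*$ is injective on this space, because $z^*$ lies in the
different summand $e_{-q}A'e_{-a}$. So $\dim e_aA'e_q\le\dim L'$. Left
multiplication by $e_{ba}$ identifies $e_aA'e_q$ with $e_bA'e_q$, so the
bound holds for every $q$. Thus $\dim e_aA'\le11\dim L'$. Exchanging $\CC^5$
with its dual gives the same bound for $e_{-a}A'$. Finally,
$\fh A'\subset\sum_{p\ne0}e_pA'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
For $1\le a\le\lambda$ and a residue $c$ modulo $D_0$, let $S_{a,c}$ be the
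sum of the $T^iS^a$ with $|i|\le n$ and $i\equiv c$. This is a semisimple
subalgebra, as $D_0>r$. We have $A_n=\sum_{a,c}S_{a,c}A_n$. So it suffices to
show that $\dim S_{a,c}A_n\le220\,d(4n+1)$.

Choose a Levi subalgebra of $L_{2n}$ containing $S_{a,c}$. Let $S$ be the sum
of its simple ideals that correspond to inner components. Then
$S_{a,c}\subset S$. If $N\ge2n$, then by Lemma~\ref{lem:inner}(b) every small
$L_N$-module is, over $S$, a sum of trivial modules and standard modules of
the simple ideals of $S$. Hence the map $U_+(S)\to A$ factors through the sum
of the endomorphism algebras of these standard modules. In particular, every
left $S$-submodule of $A$ is a sum of trivial and standard modules.

The simple ideals of $S$ have rank at least $9$. Embed $\fsl_5$ in each of
them by as many diagonal blocks as possible, using blocks $\CC^5$ in type
$\fsl$ and $\CC^5\oplus(\CC^5)^*$ in the other types. Let $\fh\subset S$ be
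the resulting diagonal copy of $\fsl_5$. Over $\fh$, a standard module is a
sum of copies of $\CC^5$, its dual, and a trivial part of at most half the
total dimension.

Let $L'$ be the subalgebra generated by the vectors of nonzero weight in
$L_{2n}$. It is normalized by the zero weight space, so it is an ideal. It
contains $\fh$, and therefore $S$. No simple quotient of $L_{2n}/L'$ is
inner. So for $|i|\le n$ each $T^iS^b$ maps into the radical of $L_{2n}/L'$,
and hence to zero. Thus $L_n\subset L'$. The subalgebra $A'\subset A$
generated by $L'$ contains $A_n$ and satisfies the hypotheses of
Lemma~\ref{lem:units}. We conclude that
\[
 \dim S_{a,c}A_n\le\dim SA'\le2\dim\fh A'\le220\dim L'\le220\,d(4n+1).
 \qedhere
\]
\end{proof}

To finish, we use three results on a finitely generated associative algebra
$B$. Let $B(n)$ be the span of the products of at most $n$ generators.
\begin{itemize}
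\item If $\dim B(n)=o(n^2)$, then $\dim B(n)=O(n)$ (Bergman; see
\cite[Theorem 2.5 and its proof]{KL}).
\item If $\dim B(n)=O(n)$, then $B$ satisfies a polynomial identity
\cite{SSW}.
\item If $B$ satisfies a polynomial identity, then its simple modules are
finite-dimensional \cite[\S13.10]{MR}.
\end{itemize}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem~\ref{th:main}]
By Proposition~\ref{prop:long} we may assume that $A$ is defined as above.
Replace $A$ by its quotient by the $T$-invariant ideal $\{a:aA=0\}$. Since
$A=A^2\neq0$, the quotient is nonzero, and in it $aA=0$ implies $a=0$. We
still have \eqref{eq:zero}, $A=\fg A$ and $\dim A_n=o(n^3)$.

Put $\tau=T^{2D_0}$. By \eqref{eq:zero}, for $a,b\in A$ we have
$(\tau^ja)b=a(\tau^jb)=0$ for almost all $j$. The maps
\[
 a\longmapsto\sum_j(\tau^ja)b\,z^{-j}\in A[z,z^{-1}],\qquad b\in A,
\]
separate the elements of $A$, and they turn $\tau$ into multiplication by
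$z$. Hence $\tau-1$ is injective on $A$, and $\bigcap_k(\tau-1)^kA=0$. In
particular, the space $B=A/(\tau-1)A$ is nonzero. Write $\bar b$ for the
class of $b$ in $B$, and put
\[
 a\cdot\bar b=\sum_ja\,\tau^j(b),\qquad
 \bar a\,\bar b=\overline{a\cdot\bar b}.
\]
These formulas make $B$ an associative algebra and $A$ a right $B$-module.
The action of $B$ on $A$ commutes with $\tau$ and with left multiplication.

By a word we now mean a product of elements of the spaces $V_i$. For words
$w,w'$, the sum defining $w\cdot\overline{w'}$ has at most one nonzero term,
by \eqref{eq:zero}. If $ww'\ne0$, that term is $ww'$. It follows that
$B=B^2$, and that $B$ is generated by the images of $V_0,\dots,V_{2D_0-1}$.
Moreover, $B(n)$ has a basis consisting of the classes of words
$w_1,\dots,w_s$ of length at most $n$, each beginning with a letter from one
of these spaces.

The elements $\tau^jw_i$, $0\le j<n$, lie in $A_{4D_0n}$. They are linearly
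independent. Indeed, since $\tau-1$ is injective, a nontrivial relation
$\sum f_i(\tau)w_i=0$ can be divided by a power of $\tau-1$ so that some
$f_i(1)\ne0$. It would then give a relation among the $\overline{w_i}$.
Therefore
\[
 n\dim B(n)\le\dim A_{4D_0n}=o(n^3).
\]
By the three results above, applied to the unital hull $B^1$, the simple
$B^1$-modules are finite-dimensional. The left $B^1$-module $B$ is nonzero
and finitely generated, so it has a simple quotient $Z$. We have $BZ=Z$,
because $B=B^2$.

Put $M_0=A\otimes_BZ$. This is a $\tau$-equivariant $\fg$-module. It is
nonzero, since $a\otimes y\mapsto\bar ay$ maps it onto $Z$, and
$\fg M_0=M_0$. By \eqref{eq:zero}, for $x\in\fg$ and $v\in M_0$ we have
$(T^jx)v=0$ for almost all $j$. If $x$ is a letter and $xw$ is a nonzero
word, then $xw\otimes y=x\otimes\bar wy$. So $M_0$ is spanned by the spaces
$V_i\otimes Z$, and it is finitely generated over $\CC[\tau,\tau^{-1}]$.
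Finally, let
\[
 M=\CC[T,T^{-1}]\otimes_{\CC[\tau,\tau^{-1}]}M_0,\qquad
 x\cdot(T^j\otimes v)=T^j\otimes(T^{-j}x)v .
\]
This is a nontrivial finite $R$-module.
\end{proof}

\begin{thebibliography}{SSW}

\bibitem[BDK]{BDK} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, Theory of finite
pseudoalgebras, Adv. Math. 162 (2001), 1--140.

\bibitem[BS]{BS} A.~A.~Baranov, H.~Strade, Finitary Lie algebras, J. Algebra
254 (2002), 173--211.

\bibitem[BZ]{BZ} A.~A.~Baranov, A.~E.~Zalesskii, Plain representations of Lie
algebras, J. London Math. Soc. 63 (2001), 571--591.

\bibitem[DK]{DK} A.~D'Andrea, V.~G.~Kac, Structure theory of finite conformal
algebras, Selecta Math. (N.S.) 4 (1998), 377--418.

\bibitem[DP]{DP} E.~Dan-Cohen, I.~Penkov, Parabolic and Levi subalgebras of
finitary Lie algebras, arXiv:0904.0398.

\bibitem[GK]{GK} M.~I.~Golenishcheva-Kutuzova, V.~G.~Kac, $\Gamma$-conformal
algebras, arXiv:q-alg/9709006.

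\bibitem[GuK]{GuK} V.~Yu.~Gubarev, P.~S.~Kolesnikov, $\Gamma$-conformal
algebras of finite type for a torsion-free group $\Gamma$ (in Russian), Sib.
Elektron. Mat. Izv. 11 (2014), 759--770.

\bibitem[Ko]{Ko} P.~S.~Kolesnikov, Simple associative conformal algebras of
linear growth, arXiv:math/0409378.

\bibitem[KL]{KL} G.~R.~Krause, T.~H.~Lenagan, \emph{Growth of Algebras and
Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem[MR]{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative
Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem[N]{N} V.~Nekrashevych, Growth of \'etale groupoids and simple
algebras, arXiv:1501.00722.

\bibitem[R]{R} A.~Retakh, On associative conformal algebras of linear growth,
arXiv:math/0005258.

\bibitem[SSW]{SSW} L.~W.~Small, J.~T.~Stafford, R.~B.~Warfield, Affine
algebras of Gelfand--Kirillov dimension one are PI, Math. Proc. Cambridge
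Philos. Soc. 97 (1985), 407--414.

\end{thebibliography}

\end{document}
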